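# A short proof that the class forcing theorem is equivalent to ETR_Ord

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gitman, Hamkins, Holy, Schlicht and Williams proved that the class forcing theorem is equivalent over GBC to elementary transfinite recursion of length Ord, and to ten further statements. We give a simpler, complete proof. The main observation is that an atomic forcing relation computes the Mostowski collapse of any ordinal-ranked class relation, even one that is not set-like. After collapsing, a class recursion reduces to ordinary $\in$-recursion. The central implication then needs no infinitary logic, truth predicates or fixed-point lemma.

## 1. Introduction

The following is the main theorem of [1]. Definitions are recalled in Section 2.

**Theorem.** *The following are equivalent over Gödel–Bernays set theory with global choice, GBC.*

1. *Every class forcing notion has an atomic forcing relation.*
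2. *(Scheme.) For each first-order formula with finitely many class names, every class forcing notion has a forcing relation for that formula and its subformulas.*
3. *Every class forcing notion has a uniform forcing relation for its $\mathcal L_{\omega,\omega}$ forcing language, with any finitely many class names.*
4. *The same holds for $\mathcal L_{\mathrm{Ord},\mathrm{Ord}}$.*
5. *For every class forcing notion and class names $\dot\Gamma_0,\dots,\dot\Gamma_k$, there are a class name $\dot T$ and a forcing relation for which $\mathbf 1$ forces that $\dot T$ is a truth predicate for the first-order language with these class names.*
6. *Every class forcing notion embeds densely into a set-complete class Boolean algebra.*
7. *Class-join separation and $\mathrm{ETR}_{\mathrm{Ord}}$-foundation hold.*
8. *For every class $A$, there is a truth predicate for $\mathcal L_{\mathrm{Ord},\omega}(\in,A)$.*
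9. *For every class $A$, there is a truth predicate for $\mathcal L_{\mathrm{Ord},\mathrm{Ord}}(\in,A)$.*
10. *For every class $A$, there is an Ord-iterated truth predicate for $\mathcal L_{\omega,\omega}(\in,A)$.*
11. *Every clopen class game of rank at most $\mathrm{Ord}+1$ is determined.*
12. *$\mathrm{ETR}_{\mathrm{Ord}}$ holds.*

### The previous proof

The simplest previous proof I know is the original one in [1], which builds on work of Holy, Krapf, Lücke, Njegomir and Schlicht [2]. Its central implication, (1)⇒(12), has four stages:

- Quantifier-free infinitary sentences are translated into equations between names [1, §5].
- A generic enumeration of $V$ translates $\mathcal L_{\mathrm{Ord},\omega}$ into those sentences, which yields (8) [1, §8].
- Iterated truth is translated into $\mathcal L_{\mathrm{Ord},\omega}$, which yields (10) [1, §9].
- The Gödel–Carnap fixed-point lemma extracts solutions of recursions from iterated truth [1, §10].

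### What is new

A *ranked graph* is a class relation $\rhd$ on $V$ together with a class function $\rho:V\to\mathrm{Ord}$ such that $x\rhd y$ implies $\rho(y)<\rho(x)$. When $x\rhd y$, we call $y$ a *successor* of $x$. A vertex may have a proper class of successors. We add two statements to the list.

13. *Every ranked graph has a **collapse**: a class function $\pi:V\to V$ with $\pi(x)=\{\pi(y):x\rhd y\}$ for all $x$.*
14. *Every ranked graph has a **kernel**: a class $K$ such that $x\in K$ if and only if no successor of $x$ is in $K$.*

The contribution is the direct route
$$(1)\Rightarrow(13)\Rightarrow(14)\Rightarrow(12)$$
in Section 3, which replaces all four stages. It uses one family of names and only the three atomic forcing clauses. In particular, it does not need the fact that forcing respects logical deduction. To my knowledge, the equivalence of (13) with the forcing theorem is also new.

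The other reversals become shorter too, since each now has to produce only a kernel (Section 4). For example, the truth-telling game of [1, §12] and the analysis of its clock are no longer needed. Sections 5 and 6 supply the routine implications. Their constructions are essentially those of [1], and they are included to make the proof complete. No result of [1] or [2] is assumed.

Several ingredients are borrowed. Our forcing is a variant of the forcing $\mathbb F_A$ of [1], which descends from a forcing of S. Friedman studied in [2]. Kernels go back to von Neumann and Morgenstern. Encoding formulas by kernels is a form of the usual evaluation game; see [3] for the propositional case. The implication (13)⇒(12) is a class analogue of the theorem of Frittaion and Genovesi [4] that Axiom Beta implies $\Delta_0$ transfinite recursion over a weak set theory. They construct trees that serve as truth values, which we can avoid because GBC has $\in$-recursion. Section 4 uses three familiar devices: self-application, letting a player choose sides, and infinitary definitions of ordinals.

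## 2. Definitions

We work in GBC and use the definitions of [1]. For schemes, equivalence means axiomatizing the same theory over GBC.

Comprehension and transfinite induction are available for first-order formulas with class parameters. So is *ordinary recursion*, which defines a set-valued function along a set-like well-founded relation. If a family of classes is given uniformly by set indices, we represent each member by the set of its indices of least rank (Scott's trick). In this way the family is itself a class.

**Recursion.** $\mathrm{ETR}_{\mathrm{Ord}}$ asserts, for each first-order $\varphi$ and class $A$, that there is $S\subseteq\mathrm{Ord}\times V$ whose slices satisfy
$$S_\alpha=\{x:\varphi(x,S{\restriction}\alpha,A)\},\qquad\text{where } S{\restriction}\alpha=S\cap(\alpha\times V).$$
A *solution of length* $\lambda\le\mathrm{Ord}$ satisfies this for all $\alpha<\lambda$. The principle of *$\mathrm{ETR}_{\mathrm{Ord}}$-foundation* says that if such a recursion has no solution of length Ord, then there is a least $\lambda\le\mathrm{Ord}$ for which it has no solution of length $\lambda$.

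Given a class function $r:D\to\mathrm{Ord}$ and a first-order $\psi$, the corresponding *ranked recursion* asks for $Z\subseteq D$ with
$$d\in Z\iff\psi\bigl(d,\{e\in Z:r(e)<r(d)\}\bigr).$$
This is a recursion of the above form under the coding $S_\alpha=\{\varnothing\}\cup\{\{d\}:d\in Z,\ r(d)=\alpha\}$. The marker $\varnothing$ lets us recover $\alpha$ as the domain of $S{\restriction}\alpha$. Solutions of length $\lambda$ correspond to solutions on $\{d:r(d)<\lambda\}$.

**Forcing.** A class forcing notion is a separative class preorder $\mathbb P$ with a greatest element $\mathbf 1$. Names, class names and check names $\check a=\{\langle\check b,\mathbf 1\rangle:b\in a\}$ are as usual. An *atomic forcing relation* is a class relation satisfying these clauses:

- $p\Vdash\sigma\in\tau$ iff for densely many $q\le p$ there is $\langle\eta,r\rangle\in\tau$ with $q\le r$ and $q\Vdash\sigma=\eta$.
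- $p\Vdash\sigma\subseteq\tau$ iff $q\Vdash\eta\in\tau$ whenever $\langle\eta,r\rangle\in\sigma$ and $q\le p,r$.
- $p\Vdash\sigma=\tau$ iff $p\Vdash\sigma\subseteq\tau$ and $p\Vdash\tau\subseteq\sigma$.

It is immediate that these relations persist to stronger conditions and that forced equality is symmetric.

A forcing relation for further sentences always includes the atomic one and covers all instances of their subformulas. It treats $\sigma\in\dot\Gamma$ by the first clause, with $\dot\Gamma$ in place of $\tau$. A condition forces $\neg\psi$ iff no extension of it forces $\psi$. It forces a conjunction iff it forces each conjunct. It forces $\forall\vec x\,\psi(\vec x)$ iff it forces $\psi(\vec\tau)$ for all sequences of names $\vec\tau$. A forcing relation is *uniform* for a language if it covers all its sentences.

**Truth.** Formulas are well-founded parse trees. The language $\mathcal L_{\mathrm{Ord},\mathrm{Ord}}$ allows set-sized conjunctions and quantifier blocks. In its sublanguage $\mathcal L_{\mathrm{Ord},\omega}$, blocks are finite and formulas have finitely many free variables.

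A *truth predicate* is a class of formula–valuation pairs that is correct on atomic formulas and obeys Tarski's clauses for $\neg$, $\bigwedge$ and $\forall$. In (5), as in [1, §4], set names enter through the valuations. A truth predicate *for a formula* $\varphi$ need only cover the subformulas of $\varphi$. Any two such predicates agree on these subformulas, by induction.

*Class-join separation* says the following. If $\Phi$ is a class of $\mathcal L_{\mathrm{Ord},\omega}(\in,A)$-formulas in finitely many free variables, and each $\varphi\in\Phi$ has a truth predicate $T_\varphi$, then $\{\vec a:\exists\varphi\in\Phi\ T_\varphi(\varphi,\vec a)\}$ is a class.

An *Ord-iterated truth predicate* is a class $\mathrm{Tr}$ of triples $\langle\alpha,\varphi,\vec a\rangle$ such that each slice $\mathrm{Tr}_\alpha$ is a first-order truth predicate for $(V,\in,A,\mathrm{Tr}{\restriction}\alpha)$. The last relation is denoted in the language by a ternary symbol $\widehat{\mathrm{Tr}}$.

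**Games.** In a clopen class game, players I and II move alternately down a well-founded class tree of finite sequences. Each terminal node is labelled with a winner. The game has *rank at most* $\mathrm{Ord}+1$ if the non-root nodes can be assigned ordinals that decrease with each move.

## 3. From atomic forcing to recursion

**Lemma.** *For any atomic forcing relation, if $p\Vdash\sigma=\check a$ and $p\Vdash\sigma=\check b$, then $a=b$.*

*Proof.* Use induction on the rank of $\sigma$. Let $c\in a$. Then $p\Vdash\check c\in\sigma$, so there are $\langle\eta,r\rangle\in\sigma$ and $q\le p,r$ with $q\Vdash\eta=\check c$. Since $p\Vdash\sigma\subseteq\check b$, we have $q\Vdash\eta\in\check b$. Hence some $q'\le q$ forces $\eta=\check d$ for some $d\in b$. By induction, $c=d$. Thus $a\subseteq b$, and symmetrically $b\subseteq a$. ∎

### (1)⇒(13): forcing computes the collapse

Fix a ranked graph. The idea is to enumerate the vertices generically and write down a name for the collapse of the $n$th vertex.

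For finite sequences $s$, numbers $n,m<\omega$ and ordinals $\beta$, put
$$[s]=\{g\in V^\omega:s\subseteq g\},$$
$$E_{n,m,\beta}=\{g\in V^\omega:g(n)\rhd g(m)\text{ and }\rho(g(m))=\beta\}.$$
Let $\mathbb P$ consist of the nonempty classes of these two forms, ordered by inclusion. Its greatest element is $[\varnothing]$.

Whether $g$ belongs to a given condition depends on only finitely many values of $g$. So the conditions $[s]$, with $s$ longer than any prescribed finite bound, are dense. Moreover, if $g\in p\setminus q$, then a long enough initial segment $s$ of $g$ has $[s]\subseteq p\setminus q$. Thus $\mathbb P$ is a separative partial order. By (1), it has an atomic forcing relation.

Define names by ordinary recursion on $\alpha$:
$$\tau_{n,\alpha}=\{\langle\tau_{m,\beta},E_{n,m,\beta}\rangle: m<\omega,\ \beta<\alpha,\ E_{n,m,\beta}\ne\varnothing\}.$$
Then define
$$\pi(x)=a\quad\iff\quad [s]\Vdash\tau_{n,\rho(x)}=\check a\ \text{ for all $s$ and $n$ with } s(n)=x.$$
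This definition is first-order in $\Vdash$. By the Lemma, it defines a partial class function. We prove by induction on $\alpha=\rho(x)$ that $\pi(x)$ is defined and
$$\pi(x)=\{\pi(y):x\rhd y\}\subseteq V_\alpha.$$

If $x\rhd y$, then $\pi(y)\subseteq V_{\rho(y)}$ by induction, so $\pi(y)\in V_\alpha$. Hence $a=\{\pi(y):x\rhd y\}$ is a set, by separation. Suppose $s(n)=x$. We check that $[s]$ forces both inclusions between $\tau_{n,\alpha}$ and $\check a$.

*First, $[s]\Vdash\tau_{n,\alpha}\subseteq\check a$.* Let $q\le[s],E_{n,m,\beta}$, where $\beta<\alpha$. Consider any $[t]\le q$ with $n,m\in\operatorname{dom}t$. Then $y=t(m)$ is a successor of $x$ with $\rho(y)=\beta$. So $[t]\Vdash\tau_{m,\beta}=\check b$, where $b=\pi(y)\in a$. Such conditions $[t]$ are dense below $q$, and therefore $q\Vdash\tau_{m,\beta}\in\check a$.

*Second, $[s]\Vdash\check a\subseteq\tau_{n,\alpha}$.* Let $b=\pi(y)$ with $x\rhd y$, and put $\beta=\rho(y)$. Given any $t\supseteq s$, let $m$ be its length. Then $[t^\frown y]$ lies below $E_{n,m,\beta}$ and forces $\check b=\tau_{m,\beta}$. Such conditions are dense below $[s]$, so every $q\le[s]$ forces $\check b\in\tau_{n,\alpha}$.

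Thus $\pi(x)=a$, which completes the induction. ∎

### (13)⇒(14): the collapse gives a kernel

By ordinary $\in$-recursion on its characteristic function, there is a class $N$ such that $a\in N$ iff no element of $a$ is in $N$. Given a collapse $\pi$, let
$$K=\{x:\pi(x)\in N\}.$$
The elements of $\pi(x)$ are the sets $\pi(y)$ with $x\rhd y$. So $x\in K$ iff no successor of $x$ is in $K$. ∎

### (14)⇒(12): kernels solve recursions

Fix $\varphi(x,X,A)$. Rewrite it using only the basic formulas $u=v$, $u\in v$, $u\in A$, $u\notin X$ and the two operations $\neg(\chi_0\vee\chi_1)$ and $\neg\exists y\,\chi$. This is possible because $\neg\chi$ is equivalent to $\neg(\chi\vee\chi)$. An *instance* is one of the finitely many formulas occurring in this construction, with sets assigned to its free set variables. Write $\varphi(b)$ for the instance of $\varphi$ with $x=b$.

For each ordinal $\alpha$ and instance $\psi$, give $\langle\alpha,\psi\rangle$ the following successors.

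| $\psi$ | Successors of $\langle\alpha,\psi\rangle$ |
|---|---|
| basic, without $X$ | none if $\psi$ is true; the vertex $\varnothing$ if $\psi$ is false |
| $c\notin X$ | $\langle\beta,\varphi(b)\rangle$ if $c=\langle\beta,b\rangle$ with $\beta<\alpha$; otherwise none |
| $\neg(\chi_0\vee\chi_1)$ | $\langle\alpha,\chi_0\rangle$ and $\langle\alpha,\chi_1\rangle$ |
| $\neg\exists y\,\chi(y)$ | $\langle\alpha,\chi(b)\rangle$ for every set $b$ |

Give this pair the rank $\omega\cdot\alpha+\operatorname{length}(\psi)$. All other sets, including $\varnothing$, have rank $0$ and no successors. This defines a ranked graph. Let $K$ be a kernel, and put
$$S=\{\langle\alpha,b\rangle:\alpha\in\mathrm{Ord},\ \langle\alpha,\varphi(b)\rangle\in K\}.$$
We claim that
$$\langle\alpha,\psi\rangle\in K\iff\psi\text{ holds with }X=S{\restriction}\alpha.$$
This is a finite induction in the metatheory. The first row holds because vertices without successors belong to $K$. The second holds by the definition of $S$. In the last two rows, the induction step is exactly the kernel property.

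Taking $\psi=\varphi(b)$ gives $S_\alpha=\{b:\varphi(b,S{\restriction}\alpha,A)\}$. ∎

## 4. Four more ways to obtain a kernel

Fix a ranked graph, and let the class $A$ code $\rhd$ and $\rho$.

**(10)⇒(14).** Let $\psi(x,e)$ be the first-order formula
$$\neg\exists y\,\bigl(x\rhd y\wedge\widehat{\mathrm{Tr}}(\rho(y),e,\langle y,e\rangle)\bigr),$$
where $\langle y,e\rangle$ is read as a valuation of the two free variables. Put
$$K=\{x:\mathrm{Tr}(\rho(x),\psi,\langle x,\psi\rangle)\}.$$
Unfolding Tarski's clauses for $\psi$ shows that $x\in K$ iff there is no $y$ with $x\rhd y$, $\rho(y)<\rho(x)$ and $y\in K$. The inequality is automatic, so $K$ is a kernel. ∎

**(11)⇒(14).** In the game $G_x$, two players alternately move along edges, starting from $x$. A player who cannot move loses. The two players cannot both have winning strategies, since we could play these against each other.

Now consider the following game. Player I names a vertex $x$. Player II chooses a side in $G_x$, either by making its first move or by passing. Then $G_x$ is played out. Assign $\rho(x)+1$ to the node $\langle x\rangle$, and assign to each later node the rank of its current vertex. This shows that the game has rank at most $\mathrm{Ord}+1$.

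A winning strategy for I would give winning strategies for both sides of some $G_x$. So II has a winning strategy. Let $K$ be the class of those $x$ at which it passes. The second player has a winning strategy in $G_x$ when $x\in K$, and the first player has one when $x\notin K$.

Suppose $x\in K$ and $x\rhd y$. After the opening move to $y$, the second player's strategy in $G_x$ wins $G_y$ as first player. So $y\notin K$. Suppose instead that $x\notin K$. Then II's strategy moves to some successor $y$ and wins $G_y$ as second player. So $y\in K$. Thus $K$ is a kernel. ∎

For the remaining two implications, define $\mathcal L_{\mathrm{Ord},\omega}(\in,A)$-formulas by ordinary recursion:
$$o_\alpha(x):=\forall y\,\Bigl(y\notin x\leftrightarrow\bigwedge_{\beta<\alpha}\neg o_\beta(y)\Bigr),$$
$$\kappa_\alpha(x):=\exists y\,\bigl(y=\rho(x)\wedge o_\alpha(y)\bigr)\ \wedge\ \forall y\,\Bigl(x\rhd y\to\bigwedge_{\beta<\alpha}\neg\kappa_\beta(y)\Bigr).$$
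To change the free variable from $x$ to $y$, interchange these two variables throughout.

**(8)⇒(14).** Let $T$ be a truth predicate, and put $K=\{x:T(\kappa_{\rho(x)},x)\}$. By induction, $T(o_\alpha,a)$ holds iff $a=\alpha$. Consequently $T(\kappa_\beta,y)$ holds iff $\rho(y)=\beta$ and $y\in K$. Tarski's clauses for $\kappa_{\rho(x)}$ now say that $x\in K$ iff no successor of $x$ is in $K$. ∎

**(7)⇒(14).** A *kernel below* $\lambda$ is a kernel of the graph restricted to $\{x:\rho(x)<\lambda\}$. By induction on rank, any two such partial kernels agree on their common domain.

The kernel condition is a ranked recursion. Suppose it has no solution. By $\mathrm{ETR}_{\mathrm{Ord}}$-foundation, there is a least $\lambda\le\mathrm{Ord}$ with no kernel below $\lambda$. Clearly $\lambda\neq0$. Also $\lambda$ is not a successor, since comprehension extends a partial kernel by one level.

We show that $\kappa_\alpha$ has a truth predicate for each $\alpha<\lambda$. Let $K'$ be the kernel below $\alpha+1$. For $\beta\le\alpha$, declare that

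- $\bigwedge_{\gamma<\beta}\neg o_\gamma$ is true of $a$ iff $a\notin\beta$;
- $\bigwedge_{\gamma<\beta}\neg\kappa_\gamma$ is true of $a$ iff $a\notin K'$ or $\rho(a)\ge\beta$.

Every subformula of $\kappa_\alpha$ is built from these conjunctions and atomic formulas in at most a fixed, standard finite number of steps. So finitely many uses of comprehension extend the assignment to all subformulas by Tarski's clauses. The result makes $o_\beta$ true just of $\beta$, and makes $\kappa_\beta$ true just of those $a\in K'$ with $\rho(a)=\beta$. Hence the declared values also obey the conjunction clause, and we have a truth predicate.

Apply class-join separation to $\{\kappa_\alpha:\alpha<\lambda\}$. The resulting class consists of those $x$ with $\rho(x)<\lambda$ that belong to the kernel below $\rho(x)+1$. Since the partial kernels agree, this class is a kernel below $\lambda$, a contradiction. ∎

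## 5. Direct consequences of recursion

Assume (12), so that every ranked recursion has a solution.

**Statement (4).** Let $\gamma$ be the natural (Hessenberg) sum of the ranks of $\sigma$ and $\tau$. This sum is symmetric and strictly increasing in each argument. Assign rank $2\cdot\gamma$ to the assertions $p\Vdash\sigma\in\tau$ and $p\Vdash\sigma\subseteq\tau$, and rank $2\cdot\gamma+1$ to $p\Vdash\sigma=\tau$. Each atomic clause refers only to lower ranks, so the atomic forcing relation exists.

Comprehension then defines $p\Vdash\sigma\in\dot\Gamma_i$. The remaining clauses form a second ranked recursion, on the height of the parse tree. This height is unchanged when names are substituted for variables.

**Statements (9) and (8).** Tarski's clauses are a ranked recursion on the height of the formula. This gives (9), and restriction gives (9)⇒(8).

**Statement (10).** The defining clauses are a ranked recursion in which $\langle\alpha,\varphi,\vec a\rangle$ has rank $\omega\cdot\alpha+\operatorname{height}(\varphi)$.

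**Statement (7).** Foundation holds because every recursion has a solution. The truth predicate $T$ from (8) agrees with each $T_\varphi$, so the required join is $\{\vec a:\exists\varphi\in\Phi\ T(\varphi,\vec a)\}$.

**Statement (11).** Extend the labelling of terminal nodes to all non-root nodes by ranked recursion. A nonterminal node gets the label of the player to move if some child has that label, and otherwise gets the opponent's label. Label the root by the same rule. The player who owns the root wins by always moving to the least child with their label, in a fixed global well-order.

The implications (4)⇒(3)⇒(2)⇒(1) hold by restriction. So all the statements other than (5) and (6) are now equivalent.

## 6. Boolean completions and names for truth

Call $U\subseteq\mathbb P$ *regular* if $p\in U$ holds exactly when $U$ is dense below $p$. Put $U^\perp=\{p:\text{no }q\le p\text{ is in }U\}$. Regular classes are closed under $\perp$ and intersections. They obey the Boolean algebra laws under these operations, exactly as regular open sets do. By separativity, each cone ${\downarrow}r=\{q:q\le r\}$ is regular.

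Given a forcing relation, write $|\psi|=\{p:p\Vdash\psi\}$. The membership clauses directly define regular classes. The inclusion clause then says
$$|\sigma\subseteq\tau|=\bigcap_{\langle\eta,r\rangle\in\sigma}\bigl({\downarrow}r\cap|\eta\in\tau|^\perp\bigr)^\perp.\tag{$*$}$$
All other clauses apply $\perp$ or take intersections. By induction, every $|\psi|$ is regular.

**(4)⇒(6).** Consider the classes $|\psi|$, for sentences $\psi$ of the infinitary forcing language. Negation and conjunction show that they are closed under $\perp$ and set-indexed intersections. They therefore form a set-complete Boolean algebra. This algebra contains each cone, since
$${\downarrow}p=\bigl|\varnothing\in\{\langle\varnothing,p\rangle\}\bigr|.$$
Every nonempty regular class contains a cone, so $p\mapsto{\downarrow}p$ is a dense embedding. ∎

**(6)⇒(1).** Let $i:\mathbb P\to\mathbb B\setminus\{0\}$ be a dense embedding. Thus its range is dense, and $p\le q$ iff $i(p)\le i(q)$. Define elements of $\mathbb B$ by ordinary recursion:
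$$\|\sigma\in\tau\|=\bigvee_{\langle\eta,r\rangle\in\tau}\bigl(i(r)\wedge\|\sigma=\eta\|\bigr),$$
$$\|\sigma\subseteq\tau\|=\bigwedge_{\langle\eta,r\rangle\in\sigma}\bigl(\neg i(r)\vee\|\eta\in\tau\|\bigr),$$
$$\|\sigma=\tau\|=\|\sigma\subseteq\tau\|\wedge\|\tau\subseteq\sigma\|.$$
Let $p\Vdash\psi$ mean $i(p)\le\|\psi\|$. By density, $i(p)\le\bigvee_j b_j$ iff densely many $q\le p$ have $i(q)\le b_j$ for some $j$. Likewise, $i(p)\le\neg i(r)\vee b$ iff $i(q)\le b$ for all $q\le p,r$. These two facts give the membership and inclusion clauses. The equality clause is immediate. ∎

**(5)⇒(1)** holds because every forcing relation includes the atomic one.

**(3)⇒(5).** Let $\varphi$ be a first-order formula in $\in,\dot\Gamma_0,\dots,\dot\Gamma_k$, and let $v$ assign names to its free variables. Let $\nu_{\varphi,v}$ be the canonical name for the pair consisting of $\varphi$ and the valuation named by $v$. Put
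$$\dot T=\{\langle\nu_{\varphi,v},p\rangle:p\Vdash\varphi[v]\}.$$
Let $\chi$ be the single first-order sentence saying that $\dot T$ is a truth predicate. Finitely many uses of comprehension extend $\Vdash$ to all instances of the subformulas of $\chi$.

Suppose $\mathbf 1$ does not force $\chi$. By regularity, some condition $p_0$ has no extension forcing $\chi$. Apply reflection with our finitely many class parameters, take a countable elementary substructure, and collapse it. We obtain a countable transitive structure $M$ satisfying the forcing clauses, the first-order facts just stated, and a sufficient finite fragment of ZFC. Keep the same notation for its objects and predicates.

Choose a filter $G\ni p_0$ meeting every dense class definable over $M$ with parameters. Evaluate names and class names by $\tau^G=\{\eta^G:\exists r\in G\ \langle\eta,r\rangle\in\tau\}$. The usual truth lemma holds for every sentence covered by $\Vdash$:
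$$M[G]\models\psi\iff G\text{ meets }|\psi|.$$
We recall its proof, which is an induction along the forcing clauses.

If a member of $G$ forces $\sigma\in\tau$, genericity gives $q\in G$ and $\langle\eta,r\rangle\in\tau$ with $q\le r$ and $q\Vdash\sigma=\eta$. Then $\sigma^G=\eta^G\in\tau^G$. Conversely, suppose $\sigma^G=\eta^G$, where $\langle\eta,r\rangle\in\tau$ and $r\in G$. By induction, some $q\in G$ below $r$ forces $\sigma=\eta$, and hence forces $\sigma\in\tau$. Class names are treated identically.

All other cases, including $(*)$, follow from two facts about definable regular classes:

- $G$ meets exactly one of $U$ and $U^\perp$, because these are disjoint open classes with dense union.
- For a uniformly definable family, $G$ meets $\bigcap_jU_j$ iff it meets every $U_j$, because $\bigcap_jU_j\cup\bigcup_jU_j^\perp$ is dense.

Every finite valuation into $M[G]$ is named by some $v\in M$. So the truth lemma shows that $\dot T^G$ is the actual satisfaction relation of $(M[G],\in,\dot\Gamma_0^G,\dots,\dot\Gamma_k^G)$. The set $M[G]$ is transitive, contains $V_\omega$, and is closed under forming finite sets. Syntax and valuations are therefore absolute to it, and $M[G]\models\chi$.

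By the truth lemma, some member of $G$ forces $\chi$. A common extension of that condition and $p_0$ contradicts the choice of $p_0$. ∎

This proves the equivalence of (1)–(14), and with it the Theorem.

**Remarks.** Global choice was used only in (12)⇒(11). Thus, as in [1], all the other statements are equivalent over GB with choice for sets. Also, the forcing in Section 3 is a partial order, so the Theorem is unchanged if forcing notions are required to be antisymmetric.
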